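\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\KK{\mathbb K}
\newcommand\I{\mathscr I}
\newcommand\Iw{\mathscr I^{\rm w}}
\newcommand\E{\mathscr E}
\newcommand\N{\mathscr N}
\newcommand\A{\mathscr A}
\newcommand\HH{\mathsf H}
\newcommand\XX{\mathbf X}
\newcommand\VV{\mathbf V}
\newcommand\e{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\Om{\Omega}
\newcommand\per{{\rm per}}
\newcommand\loc{{\rm loc}}
\newcommand\wk{\rightharpoonup}
\newcommand\db{\bar\partial}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\step[1]{\par\medskip\noindent{\sf #1}}
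\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\title[Weak $L^2$ homogenization without coercivity]{Weak $L^2$ homogenization without coercivity: validity and failure of the cell formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briane and Francfort computed the weak $L^2$ $\Gamma$-limit of the elastic energy of certain planar mixtures of two isotropic phases, one of which is not very strongly elliptic. We compute that limit in every dimension, for every bounded periodic tensor whose Dirichlet integral is nonnegative, on any bounded domain with continuous boundary. We give a necessary and sufficient condition for it to be given by the cell formula. The condition holds in the setting of Geymonat, M\"uller and Triantafyllidis, and for strongly elliptic laminates.

For Lipschitz mixtures of the two planar phases, the cell formula holds on every bounded open set if and only if the mixture has no nonconstant bounded displacement of zero energy. This covers all the geometries of Briane and Francfort. Some geometric condition is necessary: with two suitable analytic inclusions of the weak phase per cell, the cell formula fails for smooth targets and the $\Gamma$-limit is nonlocal.
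\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study begun by Briane and Francfort in \cite{BF19}. The question is what becomes of periodic homogenization when a bound on the energy gives no bound on the gradient. We first describe the setting.

Let $Y:=[0,1)^N$, and let $\LL$ be a bounded measurable $Y$-periodic field of symmetric linear maps of $\R^{m\times N}$. In elasticity, $m=N$. Set
\[
\Lambda(\LL):=\inf_{v\in C_c^\infty(\R^N;\R^m)}\frac{\int_{\R^N}\LL\nabla v\cdot\nabla v}{\int_{\R^N}|\nabla v|^2},\qquad
\Lambda_\per(\LL):=\inf_{v\in H^1_\per(Y;\R^m)}\frac{\int_Y\LL\nabla v\cdot\nabla v}{\int_Y|\nabla v|^2}.
\]
For a nonempty bounded open set $\Om\subset\R^N$ and $v\in H^1_0(\Om;\R^m)$, set
\[
\E^\e(v):=\int\LL(x/\e)\nabla v\cdot\nabla v\,dx,\qquad \I^\e(v):=\E^\e(v)+\int|v|^2\,dx,
\]
and extend both functionals by $\infty$ to $L^2(\Om;\R^m)$. Our standing assumption is
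\begin{equation}\label{nonneg}
\Lambda(\LL)\ge0.
\end{equation}
If it fails, a rescaled test function shows that $\I^\e$ is unbounded below for small $\e$. If it holds, sequences of bounded energy are weakly compact in $L^2$, and in general no more. Thus the behavior of minimizers is governed by the $\Gamma$-limit for the weak topology of $L^2$. One expects that limit to be given by the cell formula
\begin{equation}\label{cell}
\LL^0M\cdot M:=\inf\Big\{\int_Y\LL(M+\nabla v)\cdot(M+\nabla v)\,dy:\ v\in H^1_\per(Y;\R^m)\Big\}.
\end{equation}

In \cite{BF19} this is confirmed for planar mixtures of the two isotropic phases of Guti\'errez \cite{Gu}, under a connectedness assumption on the weak phase. There the limit is identified on $H^1_0$. It is identified on all of $L^2$ for inclusions of the strong phase in a Lipschitz domain, and for straight layers in a $C^1$ domain. The three-dimensional case is left open.

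We prove three results. Theorem \ref{thA} gives the $\Gamma$-limit, for all targets, under the sole assumption \eqref{nonneg} on the tensor, and says exactly when \eqref{cell} is valid. Theorem \ref{thB} determines the Lipschitz mixtures of Guti\'errez' phases for which \eqref{cell} is valid on every bounded open set. It contains both main theorems of \cite{BF19}. Theorem \ref{thC} shows that those theorems become false if the connectedness assumption is simply dropped.

Section \ref{sec2} reviews earlier work. Section \ref{sec3} states and proves the three theorems. Section \ref{sec4} draws the consequences for minimizers and waves, in particular in dimension three.

\medskip\noindent
We use the following notation.
\begin{itemize}
\item[-] $\av{\cdot}$ is the mean over a period and $(\cdot,\cdot)$ is the inner product of $L^2(Y)$. The symbol $\|\cdot\|$ denotes the $L^2$-norm over the domain of the function at hand. Functions on $\Om$ are extended by $0$.
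\item[-] $\hat u$ is the unitary Fourier transform in $x$.
\item[-] A Hermitian form and its quadratic form share one symbol: $a(v)=a(v,v)$.
\item[-] $\Gamma$-convergence is meant sequentially, and along the whole family $\e\to0$.
\item[-] In the plane we identify $\R^2$ with $\C$ and set $\partial:=\frac12(\partial_1-i\partial_2)$, $\db:=\frac12(\partial_1+i\partial_2)$. For $F\in\R^{2\times2}$,
\[
F^+:=F_{11}+F_{22}+i(F_{21}-F_{12}),\qquad F^-:=F_{11}-F_{22}+i(F_{21}+F_{12}).
\]
Thus $(\nabla v)^+=2\partial v$, $(\nabla v)^-=2\db v$ and $|F^\pm|^2=|F|^2\pm2\det F$.
\end{itemize}

\section{Known results}\label{sec2}

For the weak topology of $H^1_0$, Geymonat, M\"uller and Triantafyllidis \cite[Theorem 3.4]{GMT} obtained \eqref{cell} when $\Lambda(\LL)\ge0$ and $\Lambda_\per(\LL)>0$. The second condition was removed by Braides and Briane; see \cite[Theorem 2.4]{BP}. These results come without compactness.

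The planar mixtures are as follows. Let
\begin{equation}\label{geom}
\begin{gathered}
Z_1,Z_2\mbox{ be nonempty open Lipschitz subsets of }\R^2/\Z^2,\\
\mbox{each one the complement of the closure of the other,}
\end{gathered}
\end{equation}
and let $Z_1^\#,Z_2^\#$ be their lifts to $\R^2$. On $Z_j$ let $\LL F=\lambda_j({\rm tr}\,F)I+\mu_j(F+F^T)$, where
\begin{equation}\label{moduli}
0<\mu_1=-\lambda_2-\mu_2<\mu_2,\qquad\lambda_1+\mu_1>0.
\end{equation}
As in \cite{Gu,BF15,BF19}, define $\KK$ by $\KK F\cdot F:=\LL F\cdot F+4\mu_1\det F$. Then
\begin{equation}\label{K}
\KK F\cdot F=\begin{cases}
\mu_1(\im F^+)^2+(\lambda_1+2\mu_1)(\re F^+)^2&\mbox{in }Z_1,\\
\mu_1(\im F^+)^2+(\mu_2-\mu_1)|F^-|^2&\mbox{in }Z_2.
\end{cases}
\end{equation}
The determinant is a null Lagrangian, so $\KK$ may replace $\LL$ in $\E^\e$. In particular \eqref{nonneg} holds.

\begin{theorem}[{\cite[Theorems 3.3 and 3.4]{BF19}}]\label{thBF}
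Assume \eqref{geom}, \eqref{moduli}, that the interfaces are $C^2$, and that $Z_2^\#$ has an unbounded component whose trace on $Y$ is $Z_2$. Along a subsequence, $\I^\e$ has a weak $L^2$ $\Gamma$-limit, which equals $\int_\Om\{\LL^0\nabla u\cdot\nabla u+|u|^2\}$ for $u\in H^1_0(\Om;\R^2)$.

If $Z_1$ is an inclusion and $\Om$ is Lipschitz, or if $Z_1$ is a straight layer parallel to an axis and $\Om$ is $C^1$, the $\Gamma$-limit is the closure of that quadratic form. Its domain is $H^1_0(\Om;\R^2)$, except for layers of volume fraction $1/2$.
\end{theorem}

The strict strong ellipticity of $\LL^0$ for such mixtures is studied in \cite{BF15,FG,GR}. Gloria and Ruf \cite{GR} also treat inclusions of phase 2. They prove that $\Lambda_\per(\LL)>0$ if there is one inclusion per cell, or if the interface contains a segment or a circular arc. Theorem \ref{thC} shows that a restriction of this kind is needed.

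For scalar problems with $\LL\ge0$ pointwise, D'Elia \cite{DE} obtained \eqref{cell} in the weak $L^2$ topology, assuming that two-scale limits do not oscillate and that $\LL^0$ is positive definite. She also found a nonlocal limit for a laminate of two degenerate conductors. In our example both phases are strictly strongly elliptic.

Two-scale limits with values in the kernel of a cell operator appear in the high-contrast theory of Kamotski and Smyshlyaev \cite{KS}. They assume pointwise nonnegativity, a coercive perturbation of order $\e^2$, and a Korn-type inequality modulo the kernel. None of these is assumed in Theorem \ref{thA}. Zero-energy modes are also known to produce additional macroscopic variables in frame lattices \cite{AS}. Bloch waves were applied to the present coercivity constants in \cite{GMT}, and the operator $A(\xi)$ below is an analogue, without a spectral gap, of the spectral germ of Birman and Suslina \cite{BS}.

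\section{The elliptic results}\label{sec3}

For $\theta\in\R^N$ and $v\in H^1_\per(Y;\C^m)$, write
\[
q_\theta(v):=\int_Y\LL(\nabla v+iv\otimes\theta)\cdot\overline{(\nabla v+iv\otimes\theta)}\,dy=a(v)+b_\theta(v)+c_\theta(v),
\]
where the three terms have degrees $0,1,2$ in $\theta$. If $\ph\in C_c^\infty(\R^N)$ and $\|\ph\|=1$, then $q_\theta(v)$ is the limit of $R^{-N}\E^1(\ph(y/R)e^{i\theta\cdot y}v)$ as $R\to\infty$. Hence $q_\theta\ge0$, and $q_\theta$ is unchanged when a null Lagrangian is added to $\LL$. Since $q_\theta+q_{-\theta}=2a+2c_\theta$, $a+q_{2\theta}=2q_\theta+2c_\theta$ and $q_{\pm t\theta}\ge0$, we have
\begin{gather}
q_\theta(v)\le2a(v)+C|\theta|^2\|v\|^2,\qquad a(v)\le2q_\theta(v)+C|\theta|^2\|v\|^2,\label{qa}\\
|b_\theta(v)|\le t^{-1}a(v)+Ct|\theta|^2\|v\|^2\qquad(t>0).\label{bt}
\end{gather}

Let $\HH$ be the completion of $H^1_\per(Y;\C^m)$ for the norm $(a(v)+\|v\|^2)^{1/2}$. All the above forms extend continuously to $\HH$. The natural map $\HH\to L^2(Y;\C^m)$ need not be injective, but it is isometric on the kernel of $a$. It identifies that kernel with the complexification $\N_\C$ of
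\[
\N:=\big\{w\in L^2(Y;\R^m):\ \exists\,w_n\in H^1_\per(Y;\R^m),\ \|w_n-w\|\to0,\ a(w_n)\to0\big\}.
\]
This is a closed subspace of $L^2(Y;\R^m)$, and it contains the constants $\R^m$.

Let $w\in\N_\C$ and $\psi\in\HH$. Polarizing \eqref{bt} and letting $t\to0$ gives
\[
|b_\xi(w,\psi)|\le C|\xi|\,\|w\|\,a(\psi)^{1/2}.
\]
Let $\dot\HH$ be the completion of $\HH/\N_\C$ for $a$. By Riesz' theorem, $b_\xi(w,\psi)=-a(\chi_\xi w,\psi)$ for a unique $\chi_\xi w\in\dot\HH$, which is linear in $\xi$ and in $w$. Define a bounded operator $A(\xi)$ on $\N_\C$ by
\begin{equation}\label{A}
(A(\xi)w,w):=c_\xi(w)-a(\chi_\xi w)=\inf_{\psi\in\HH}\big\{a(\psi)+2\re b_\xi(w,\psi)+c_\xi(w)\big\}.
\end{equation}
It is a homogeneous quadratic polynomial in $\xi$. It is nonnegative, because the expression in braces is $\lim_{t\to0}t^{-2}q_{t\xi}(w+t\psi)$. Conjugation changes $q_\theta$ into $q_{-\theta}$, so $A(\xi)$ preserves $\N$. For a constant $e\in\R^m$, \eqref{A} reduces to
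\begin{equation}\label{AL}
(A(\xi)e,e)=\LL^0(e\otimes\xi)\cdot(e\otimes\xi).
\end{equation}

For $U\in L^2(\R^N;\N)$ set
\[
\E^0(U):=\int_{\R^N}\big(A(\xi)\hat U(\xi),\hat U(\xi)\big)\,d\xi\in[0,\infty].
\]
The fields with $\E^0(U)<\infty$ form a Hilbert space with squared norm $\E^0(U)+\|U\|^2$. In that space, let $\VV(\Om)$ be the closure of $C_c^\infty(\Om)\otimes\N$, and let $\XX(\Om)$ be the closure of $C_c^\infty(\Om;\R^m)$. For $u\in L^2(\Om;\R^m)$ define
\begin{align*}
\I^0(u)&:=\begin{cases}\E^0(u)+\|u\|^2,&u\in\XX(\Om),\\ \infty,&\mbox{otherwise},\end{cases}\\
\Iw(u)&:=\min\big\{\E^0(U)+\|U\|^2:\ U\in\VV(\Om),\ \av U=u\big\}\qquad(\min\emptyset=\infty).
\end{align*}
By \eqref{AL} and Plancherel's theorem, $\I^0$ is the closure of the form $\int_\Om\{\LL^0\nabla u\cdot\nabla u+|u|^2\}$ on $H^1_0(\Om;\R^m)$. Clearly $\Iw\le\I^0$.

\begin{theorem}[\sf General tensors]\label{thA}
Assume \eqref{nonneg}. Let $\Om$ be a bounded open set with continuous boundary, that is, locally the subgraph of a continuous function.
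\begin{itemize}
\item[(i)] $\I^\e$ $\Gamma$-converges to $\Iw$ for the weak topology of $L^2(\Om;\R^m)$, and to $\I^0$ for the strong topology.
\item[(ii)] $\Iw=\I^0$ if and only if
\begin{equation}\label{D}
A(\xi)\,\R^m\subset\R^m\quad\mbox{for all }\xi\in\R^N.
\end{equation}
If \eqref{D} fails, then $\Iw(u)<\I^0(u)$ for some $u\in C_c^\infty(\Om;\R^m)$.
\item[(iii)] Condition \eqref{D} holds if $\Lambda_\per(\LL)>0$. It also holds if $\LL=\LL(y_1)$ and, for some $c>0$, $\LL(e\otimes e_1)\cdot(e\otimes e_1)\ge c|e|^2$ a.e.\ for all $e\in\R^m$.
\end{itemize}
\end{theorem}

In the setting \eqref{geom}, \eqref{moduli}, we call $u\in H^1_\loc(\R^2;\R^2)$ a {\em mechanism} if $\KK\nabla u=0$ a.e.

\begin{theorem}[\sf General domains]\label{thB}
Assume \eqref{geom}, \eqref{moduli}. The following are equivalent:
\begin{itemize}
\item[(i)] for every bounded open $\Om\subset\R^2$, $\I^\e$ $\Gamma$-converges to $\I^0$ for the weak topology of $L^2(\Om;\R^2)$;
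\item[(ii)] every bounded mechanism is constant.
\end{itemize}
They hold whenever $Z_2^\#$ has an unbounded component. When they hold, either
\begin{itemize}
\item[(a)] $\Lambda(\LL)>0$ and $\XX(\Om)=H^1_0(\Om;\R^2)$; or
\item[(b)] there is an orthonormal basis $(\tau,n)$ such that $\LL^0(n\otimes n)\cdot(n\otimes n)=0$ and $\XX(\Om)$ is the closure of $C_c^\infty(\Om;\R^2)$ for the norm
\begin{equation}\label{aniso}
\|u\|+\|\nabla(u\cdot\tau)\|+\|\partial_\tau(u\cdot n)\|.
\end{equation}
\end{itemize}
If $Z_2$ is connected and $Z_2^\#$ has an unbounded component, as in Theorem \ref{thBF}, then {\rm(b)} occurs only for straight layers of volume fraction $1/2$.
\end{theorem}

\begin{theorem}[\sf Failure of the cell formula]\label{thC}
For all moduli satisfying \eqref{moduli}, there is a mixture in which $Z_2$ consists of two simply connected inclusions with disjoint closures and analytic boundaries, and for which the following holds. We have $\Lambda_\per(\LL)=0$, the tensor $\LL^0$ is strictly strongly elliptic, and \eqref{D} fails. Moreover $\Iw$ is nonlocal: for every $\Om$ there are $u,u'\in C_c^\infty(\Om;\R^2)$ with disjoint supports such that $\Iw(u+u')\ne\Iw(u)+\Iw(u')$.
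\end{theorem}

\begin{remark}
For the mixture of Theorem \ref{thC}, Step 4 of Subsection \ref{subB} produces a bounded open set on which $\I^\e$ does not $\Gamma$-converge to $\Iw$. So the assumption on $\partial\Om$ in Theorem \ref{thA} cannot be omitted.\hfill\P
\end{remark}

\begin{remark}
It is asked in \cite[Remark 3.5]{BF19} whether $H^1$ may replace $H^1_0$ in Theorem \ref{thBF}. It may not, because of the classical surface instability of phase 2. Let $\Om$ be Lipschitz. For small $\e$, some unbounded component of $\e Z_2^\#$ meets $\Om$, and so contains a point $z_0\in\partial\Om$. Take a cutoff $\ph\in C_c^\infty(\e Z_2^\#)$ equal to $1$ near $z_0$, and points $z_k\notin\bar\Om$ tending to $z_0$. Set $v_k:=t_k\ph/(z-z_k)$, with $t_k\in\C$ such that $\|\nabla v_k\|_{L^2(\Om)}=1$. Then $t_k\to0$, and both $v_k$ and $\db v_k$ tend to $0$ in $L^2(\Om)$. Replacing $v_k$ by $iv_k$ if needed, $\int_\Om({\rm div}\,v_k)^2\ge1/2$ for large $k$. In phase 2, $\LL F\cdot F=-\mu_1({\rm tr}\,F)^2+\mu_2|F^-|^2$. Hence the $H^1$ version of $\I^\e$ satisfies
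\[
\limsup_k\I^\e(u+tv_k)\le\I^\e(u)-\mu_1t^2/2\qquad(u\in H^1(\Om;\R^2),\ t\in\R).
\]
Its $L^2$ $\Gamma$-limit is therefore identically $-\infty$.\hfill\P
\end{remark}

\subsection{Proof of Theorem \ref{thA}}\label{subA}
Set $Y^*_\e:=[-\pi/\e,\pi/\e)^N$. We use the rescaled Bloch transform
\[
T_\e u(\xi,y):=1_{Y^*_\e}(\xi)\sum_{k\in\Z^N}\hat u(\xi+2\pi k/\e)\,e^{2\pi ik\cdot y}.
\]
It is an isometry from $L^2(\R^N)$ into $L^2(\R^N\times Y)$. It turns multiplication by $\LL(x/\e)$ into multiplication by $\LL(y)$, and $\nabla$ into $\e^{-1}\nabla_y+i\xi$. Therefore
\begin{equation}\label{bloch}
\E^\e(u)=\int\e^{-2}q_{\e\xi}\big(T_\e u(\xi)\big)\,d\xi.
\end{equation}
Suppose that $u^\e$ is bounded in $L^2(\Om;\R^m)$ and $T_\e u^\e\wk\hat U$. Then the $k$-th Fourier coefficient of $U(x,\cdot)$ is the weak limit of $e^{-2\pi ik\cdot x/\e}u^\e$. So $U$ is real, it vanishes for a.e.\ $x\notin\Om$, and $u^\e\wk\av U$.

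Steps 1 and 2 are valid for any bounded open set $\Om$.

\step{Step 1 -- Lower bound.} Let $\I^\e(u^\e)\le C$ and $v^\e:=T_\e u^\e\wk\hat U$. We claim that
\begin{equation}\label{lower}
U\in L^2(\Om;\N),\qquad\liminf\E^\e(u^\e)\ge\E^0(U).
\end{equation}
We may assume that the lower limit is a limit. Fix a ball $B_R$ in the variable $\xi$. By \eqref{qa} and \eqref{bloch}, $\int_{B_R}a(v^\e)\,d\xi\le C_R\e^2$. Along a subsequence, $v^\e\wk w$ in $L^2(B_R;\HH)$ and $v^\e/\e\wk\sigma$ in $L^2(B_R;\dot\HH)$. We have $a(w)=0$ a.e., so $w$ takes its values in $\N_\C$ and coincides with $\hat U$.

Let $\psi\in L^2(B_R;\HH)$. Since $a(\cdot,w)=0$,
\[
\e^{-2}q_{\e\xi}(v^\e,w+\e\psi)=a(v^\e/\e,\psi-\chi_\xi w)+b_\xi(v^\e,\psi)+c_\xi(v^\e,w+\e\psi).
\]
Nonnegativity gives $q_{\e\xi}(v^\e)\ge2\re q_{\e\xi}(v^\e,w+\e\psi)-q_{\e\xi}(w+\e\psi)$. Divide by $\e^2$, integrate over $B_R$ and pass to the limit. The terms $2\re b_\xi(w,\psi)$ cancel, and we obtain
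\[
\lim\E^\e(u^\e)\ge\int_{B_R}\big\{2\re a(\sigma,\psi-\chi_\xi w)+c_\xi(w)-a(\psi)\big\}\,d\xi.
\]
Letting $\psi\to\chi_\xi w$ in $L^2(B_R;\dot\HH)$, and then $R\to\infty$, proves \eqref{lower}.

\step{Step 2 -- Upper bound.} We claim that for each $U\in\VV(\Om)$ there are $u^\e\in C_c^\infty(\Om;\R^m)$ with
\begin{equation}\label{upper}
T_\e u^\e\to\hat U\mbox{ strongly},\qquad\limsup\E^\e(u^\e)\le\E^0(U).
\end{equation}
By a diagonal argument it suffices to treat a finite sum $U=\sum_l\ph_l(x)w_l(y)$, with $\ph_l\in C_c^\infty(\Om)$ and $w_l\in\N$, and to allow an arbitrarily small error in the energy.

Choose smooth real periodic $w_l^\e$ with $\|w_l^\e-w_l\|_\HH\le\e^2$. Choose smooth periodic $\psi_{lj}$ with $a(\psi_{lj}-\chi_{e_j}w_l)\le\delta$. Set
\[
u^\e(x):=\sum_l\ph_l(x)\,w_l^\e(x/\e)-i\e\sum_{l,j}\partial_j\ph_l(x)\,\psi_{lj}(x/\e).
\]
For $\ph\in C_c^\infty$ and smooth periodic $v$, we have $T_\e(\ph\,v(\cdot/\e))=v\,T_\e\ph$. If $\xi\in Y_\e^*$ and $k\ne0$, then $|\hat\ph(\xi+2\pi k/\e)|\le C_p(\e/|k|)^p$ for every $p$. Also, by \eqref{qa},
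\[
q_{\e\xi}(e^{2\pi ik\cdot y}v)=q_{\e\xi+2\pi k}(v)\le C|k|^2\|v\|_\HH^2.
\]
We sum over $k$, using the triangle inequality for $q_{\e\xi}^{1/2}$. With $\psi(\xi):=\sum_{l,j}\xi_j\hat\ph_l(\xi)\psi_{lj}$, this gives
\[
T_\e u^\e=\hat U+\e\psi+\rho^\e\ \mbox{ on }Y^*_\e,\qquad\int_{Y_\e^*}\big\{\e^{-2}q_{\e\xi}(\rho^\e)+\|\rho^\e\|^2\big\}\,d\xi\to0.
\]
No bound on $\nabla w_l^\e$ is needed here. Hence $T_\e u^\e\to\hat U$, and by \eqref{bloch} and \eqref{A},
\[
\lim\E^\e(u^\e)=\E^0(U)+\int a(\psi-\chi_\xi\hat U)\,d\xi\le\E^0(U)+C\delta.
\]
Taking the real part changes $u^\e$ by $O(\e)$ in $L^2$ and does not increase $\E^\e$. This proves \eqref{upper}.

\step{Step 3 -- The boundary condition.} Let $\partial\Om$ be continuous, and let $U\in L^2(\Om;\N)$ satisfy $\E^0(U)<\infty$. We claim that $U\in\VV(\Om)$, and that $U\in\XX(\Om)$ if $U$ is independent of $y$.

Since $A$ is nonnegative and quadratic, $A(\xi)\le2A(\xi-\eta)+C|\eta|^2$. So for $\ph\in C_c^\infty(\R^N)$,
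\[
\|A(\xi)^{\frac12}\widehat{\ph U}(\xi)\|\le C\int|\hat\ph(\eta)|\Big(\|A(\xi-\eta)^{\frac12}\hat U(\xi-\eta)\|+|\eta|\,\|\hat U(\xi-\eta)\|\Big)\,d\eta,
\]
and $\E^0(\ph U)<\infty$ by Young's inequality. A partition of unity thus splits $U$ into finitely many pieces of finite energy, each of which has arbitrarily small translates with compact support in $\Om$. Translations and mollifications are bounded scalar Fourier multipliers that tend to $1$ pointwise, so they converge in the energy norm. Hence $U$ is a limit of elements of $C_c^\infty(\Om;\N)$. These are limits in $H^1$ of their projections on finite-dimensional subspaces of $\N$, so $U\in\VV(\Om)$. If $U$ is independent of $y$, the mollified fields already lie in $C_c^\infty(\Om;\R^m)$.

\step{Step 4 -- Conclusion.} In Step 1 we also have $\liminf\|u^\e\|\ge\|U\|$. So Steps 1--3 give the weak $\Gamma$-limit. If $u^\e\to u$ strongly, then $\|U\|\le\|u\|=\|\av U\|$, which forces $U=u$. Conversely, if $U=u$ in \eqref{upper}, then $u^\e\wk u$ and $\|u^\e\|\to\|u\|$. This gives the strong $\Gamma$-limit and proves (i).

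Under \eqref{D}, the symmetric operator $A(\xi)$ preserves both $\R^m$ and its orthogonal complement. Then $\E^0(U)\ge\E^0(\av U)$, and $\Iw=\I^0$ by Step 3. Conversely, suppose that $\Iw=\I^0$ on $C_c^\infty(\Om;\R^m)$. Then $U=\ph e$ is the minimizer that defines $\Iw(\ph e)$, for all $\ph\in C_c^\infty(\Om)$ and $e\in\R^m$. Vary it by $\ph'w$, with $\ph'\in C_c^\infty(\Om)$, $w\in\N$ and $\av w=0$. We find that the differential operator with symbol $(A(\xi)e,w)$ annihilates $C_c^\infty(\Om)$. So that symbol vanishes, which is \eqref{D}. This proves (ii).

If $\Lambda_\per(\LL)>0$, then $\N=\R^m$ by Poincar\'e's inequality. If $\LL=\LL(y_1)$, translations in $y':=(y_2,\dots,y_N)$ preserve $\N$ and commute with $A(\xi)$. So $w:=A(\xi)e$ depends on $y_1$ only. Take $w_n\to w$ with $a(w_n)\to0$. Since $a$ is convex, we may average in $y'$ and assume that $w_n=w_n(y_1)$. Then $c\|w_n'\|^2\le a(w_n)\to0$, and $w$ is constant. This proves (iii).\qed

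\subsection{Proof of Theorem \ref{thB}}\label{subB}
Let $v\in H^1(\R^2;\R^2)$. Since $\int\det\nabla v=0$, we have $\|\nabla v\|=\|(\nabla v)^\pm\|$. By \eqref{K}, $\E^1(v)$ controls $(\nabla v)^+$ on $Z_1^\#$. On $Z_2^\#$ it controls the symmetrized gradient of $iv$. Korn's second inequality on the periodic Lipschitz set $Z_2^\#$ thus gives, as in \cite[Lemma 4.1]{BF19},
\begin{equation}\label{garding}
\|\nabla v\|^2\le C\big(\E^1(v)+\|v\|^2\big).
\end{equation}
The same inequality holds on the torus. Hence $\N$ is the space of periodic mechanisms, and $\KK^{1/2}\nabla$ has closed range on $H^1_\per$ by Rellich's theorem. Formula \eqref{A} becomes
\begin{equation}\label{AK}
(A(\xi)w,w)=\min_{\psi\in H^1_\per(Y;\R^2)}\int_Y\KK(w\otimes\xi+\nabla\psi)\cdot(w\otimes\xi+\nabla\psi)\,dy\qquad(w\in\N).
\end{equation}

Set $\omega(y):=(1+|y|)^{-5}$. Call a mechanism $u$ {\em tempered} if $\int\omega|\nabla u|^2<\infty$. Bounded mechanisms are tempered, as is seen by applying \eqref{garding} to their products with translates of a cutoff.

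\begin{lemma}\label{mech}
\begin{itemize}
\item[(i)] Mechanisms are continuous. A mechanism that is constant on one component of $Z_2^\#$ is constant. Modulo constants, mechanisms form a space of dimension at most one.
\item[(ii)] A nonconstant tempered mechanism is either $2\Z^2$-periodic, or of the form $My+w^*(y)$ with $M\ne0$ symmetric and $w^*$ $Y$-periodic.
\item[(iii)] If there is a nonconstant bounded mechanism, then $A(\xi)\ge c|\xi|^2$ on $\N$ for some $c>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{K}, $u$ is a mechanism if and only if $\bar u$ is holomorphic in $Z_1^\#$ and $u=sy+{\rm const}$, with $s\in\R$, on each component of $Z_2^\#$. So $\partial u$ is locally bounded, and $u$ is continuous.

Consider a box in which the interface is a Lipschitz graph. If $u=0$ on the side of phase 2, then $\partial u=0$ in the whole box, so $u=0$ in the box by analyticity. If $u=0$ on the side of phase 1, then $sy+{\rm const}$ vanishes on an arc, and again $u=0$ in the box. Together with analyticity in each phase, this shows that the interior of $\{u=0\}$ is closed. It is therefore empty or $\R^2$. In particular, the value of $s$ on one component determines $u$ up to a constant.

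(ii) By (i), $\nabla u(\cdot+\kappa)=t_\kappa\nabla u$ for a homomorphism $\kappa\mapsto t_\kappa$ from $\Z^2$ to $\R\setminus\{0\}$. Temperedness forces $t_\kappa=\pm1$. So $\nabla u$ is $2\Z^2$-periodic, and its mean $M$ satisfies $M=t_\kappa M$. If $M=0$, then $u$ is $2\Z^2$-periodic. Otherwise all $t_\kappa$ equal $1$. The matrix $M$ is symmetric because $\im(\nabla u)^+=0$.

(iii) Suppose that $(A(\xi)w,w)=0$ with $\xi\ne0$. By \eqref{AK}, $(\xi\cdot y)w+\psi$ is a mechanism for some periodic $\psi$. By (i) all mechanisms are bounded, so $w=0$. The bound is uniform for $|\xi|=1$ because $\dim\N\le3$.
\end{proof}

If $Z_2^\#$ has an unbounded component, a bounded mechanism has $s=0$ on it, and is therefore constant. So assertion (ii) of the theorem holds in that case.

In Steps 1--3 we assume assertion (ii). By the lemma, the tempered mechanisms are, up to constants, the multiples of a single $u^*=My+w^*$ with $w^*$ periodic and bounded. Here either $u^*=0$ or $M\ne0$. Set $G:=\nabla u^*$.

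\step{Step 1 -- A rigidity estimate.} We claim that for each $v\in C_c^\infty(\R^2;\R^2)$ there is a compactly supported Lipschitz scalar function $s$ such that
\begin{equation}\label{rigid}
\|\nabla v-sG\|^2+\|\nabla s\|^2\le C\E^1(v),\qquad\|sG\|\le C\|s\|\le C'\|\nabla v\|.
\end{equation}
Let $S:=(-1,1)^2$. For $\kappa\in\Z^2$, let $s_\kappa G$ be the orthogonal projection of $\nabla v$ on $\R G$ in $L^2(S+\kappa)$, with $s_\kappa:=0$ if $G=0$. Set
\[
d_\kappa:=\int_{S+\kappa}|\nabla v-s_\kappa G|^2,\qquad\tilde d_\kappa:=\int_{\R^2}\omega(y-\kappa)\,|\nabla v-s_\kappa G|^2.
\]
Neighboring squares share a full cell, so $|s_{\kappa+e_i}-s_\kappa|^2\le C(d_\kappa+d_{\kappa+e_i})$. Hence $\sum_\kappa|s_{\kappa+j}-s_\kappa|^2\le C|j|^2\sum_\kappa d_\kappa$ for $j\in\Z^2$, and
\begin{equation}\label{chain}
\sum_\kappa\tilde d_\kappa\le C\sum_{j,\kappa}\omega(j)\big(d_{\kappa+j}+|s_{\kappa+j}-s_\kappa|^2\big)\le C_0\sum_\kappa d_\kappa.
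\end{equation}

Next, there is a constant $C$, independent of $v$, such that
\begin{equation}\label{local}
d_0\le\frac{\tilde d_0}{2C_0}+C\int\omega\,\KK\nabla v\cdot\nabla v.
\end{equation}
Otherwise there are $v_k$ with $d_0=1$, $\tilde d_0\le2C_0$ and $\int\omega\,\KK\nabla v_k\cdot\nabla v_k\to0$. Up to constants and a subsequence, $z_k:=v_k-s_0(v_k)u^*$ converges weakly in $H^1_\loc$ to a tempered mechanism $z$. Its gradient is a multiple of $G$ and is orthogonal to $G$ in $L^2(S)$, so it vanishes. Applying \eqref{garding} to a cutoff of $z_k-z$ gives $\nabla z_k\to0$ in $L^2(S)$. This contradicts $d_0=1$.

Summing the translates of \eqref{local} and using \eqref{chain}, we get $\sum_\kappa d_\kappa\le C\E^1(v)$. Let $s:=\sum_\kappa s_\kappa\eta_\kappa$, where $\eta_\kappa$ are the piecewise bilinear hat functions. They sum to $1$ and are supported in $\bar S+\kappa$. By convexity $\|\nabla v-sG\|^2\le\sum d_\kappa$, and the bound on the differences of the $s_\kappa$ gives $\|\nabla s\|^2\le C\sum d_\kappa$. The remaining inequalities in \eqref{rigid} hold because $\|s\|^2$ is comparable to $\sum s_\kappa^2$.

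\step{Step 2 -- Assertion (ii) implies (i).} We have $\N=\R^2$. In view of \eqref{lower} and \eqref{upper}, it remains to show that $u\in\XX(\Om)$ whenever $u^\e\wk u$ and $\I^\e(u^\e)\le C$. By density we may take $u^\e\in C_c^\infty(\Om;\R^2)$.

For $v$ and $s$ as in Step 1, set $z:=v-sw^*$. Then $\nabla z-sM=\nabla v-sG-w^*\otimes\nabla s$, so
\begin{equation}\label{z}
\|\nabla z-sM\|^2\le C\E^1(v).
\end{equation}
If $u^*=0$, then \eqref{rigid} says that $\Lambda(\LL)>0$. If $M$ is invertible, then $I^-=0$ and \eqref{z} give
\[
\|\nabla(M^{-1}z)\|^2=\|(\nabla(M^{-1}z))^-\|^2\le C\E^1(v).
\]
Thus $\|s\|^2\le C\E^1(v)$, and \eqref{rigid} again gives $\Lambda(\LL)>0$. In both cases $u^\e$ is bounded in $H^1_0$, so $u\in H^1_0(\Om;\R^2)\subset\XX(\Om)$. The same bound for the sequences \eqref{upper} shows that the two spaces are equal. This is case (a).

Otherwise $M$ has rank one, and we normalize $u^*$ so that $M=n\otimes n$ with $|n|=1$. Let $\tau\perp n$ be a unit vector, and let $\XX'$ be the closure of $C_c^\infty(\Om;\R^2)$ for \eqref{aniso}. Let $\KK^0$ be given by \eqref{cell} with $\KK$ in place of $\LL$. It is nonnegative and $\KK^0M=0$. On test functions, $\E^0(u)=\int\KK^0\nabla u\cdot\nabla u$ therefore does not involve $\partial_n(u\cdot n)$. Hence $\XX'\subset\XX(\Om)$. Also $\LL^0M\cdot M=0$, because $\det M=0$.

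Apply the above to $v(y):=u^\e(\e y)$, for which $\E^1(v)=\E^\e(u^\e)$. Set $s^\e(x):=s(x/\e)$ and $z^\e:=u^\e-s^\e w^*(\cdot/\e)$. By \eqref{rigid}, \eqref{garding} and \eqref{z},
\[
\|s^\e\|_{H^1(\R^2)}+\|z^\e\|+\|\nabla(z^\e\cdot\tau)\|+\|\partial_\tau(z^\e\cdot n)\|\le C,\qquad\|\e\nabla z^\e-s^\e M\|\le C\e.
\]
It follows that $s^\e\to0$ in the sense of distributions, hence strongly in $L^2(\Om)$.

The field $z^\e$ need not vanish outside $\Om$, so we truncate it. Set $h^\e:=\|w^*\|_\infty|s^\e|$ and define $\tilde u^\e$ by
\[
\tilde u^\e\cdot e:=(z^\e\cdot e-h^\e)_+-(-z^\e\cdot e-h^\e)_+,\qquad e\in\{\tau,n\}.
\]
This field vanishes wherever $u^\e$ does, so it belongs to $H^1_0(\Om;\R^2)$. Each directional derivative of $\tilde u^\e\cdot e$ is bounded in modulus by that of $z^\e\cdot e$ plus $|\nabla h^\e|$. So $\tilde u^\e$ is bounded in $\XX'$. Finally $|\tilde u^\e-u^\e|\le4h^\e\to0$ in $L^2(\Om)$. Thus $u\in\XX'\subset\XX(\Om)$. Applying this to the sequences \eqref{upper} gives $\XX'=\XX(\Om)$. This is case (b).

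\step{Step 3 -- The degenerate geometry.} Suppose that (b) holds, that $Z_2$ is connected, and that $Z_2^\#$ has an unbounded component. Use coordinates in which $n=e_2$. Since $G$ is periodic, $G=sI$ on all of $Z_2^\#$ for one constant $s\ne0$. The bounded function $w^*$ has gradient $sI-M$ on an unbounded connected open set. So $sI-M$ is singular, that is, $s=1$.

Set $h:=u_1^*+y_1$ and $k:=u_2^*-y_2$. Then $h-ik$ is holomorphic in $Z_1^\#$, and $\nabla k=0$ in $Z_2^\#$. So $|\nabla k|^2=-\det(\nabla h,\nabla k)$ a.e. The mean of this determinant is the determinant of the means, and $\av{\nabla k}=0$. Thus $\nabla k=0$, and $\nabla h=2\cdot1_{Z_2^\#}\,e_1$. It follows that $1_{Z_2^\#}$ depends on $y_1$ only. Since $\av{\nabla h}=e_1$, we get $|Z_2|=1/2$. (For related rigidity results, see \cite{BF15,GR}.)

\step{Step 4 -- Assertion (i) implies (ii).} Let $w$ be a nonconstant bounded mechanism. By Lemma \ref{mech} it is $2\Z^2$-periodic, and both $\I^0$ and $\Iw$ are infinite outside $H^1_0(\Om;\R^2)$. Adding a constant, we may assume that $\av w\ne0$ and that $w(y_0)=0$ for some $y_0\in Z_2^\#$.

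Take $\e_1$ small and $\e_{j+1}:=\e_j^4$. The squares of generation $j$ will be closed, of side $\e_j^2$, and centered on $\e_j(y_0+2\Z^2)$. Generation 1 is one such square inside $(-1,1)^2$. Generation $j+1$ consists of all such squares that lie in a square of generation $j$. Each parent has at least $1/(5\e_{j+1})$ children, at mutual distances at least $\e_{j+1}$.

The resulting Cantor set $\mathscr C$ has zero area. The probability measure that splits mass equally among children has logarithmic energy at most
\[
\log(1/\e_2)+\sum_{j\ge2}5\e_j\log(1/\e_{j+1})<\infty.
\]
So $\mathscr C$ has positive capacity. Set $\Om:=(-1,1)^2\setminus\mathscr C$.

For $\e=\e_j$, multiply $w$ by a periodic cutoff that vanishes within distance $\e$ of $y_0+2\Z^2$, equals $1$ beyond distance $2\e$, and has gradient $O(1/\e)$. Call the product $w_\e$. Since $w$ is affine near $y_0$ and vanishes there, $\av{\KK\nabla w_\e\cdot\nabla w_\e}\le C\e^2$. Take $\ph\in C_c^\infty((-1,1)^2)$ equal to $1$ on $\mathscr C$. Then $u^\e:=\ph\,w_\e(\cdot/\e)$ lies in $H^1_0(\Om;\R^2)$, has bounded energy, and converges weakly to $\ph\av w$. That limit is smooth on $\R^2$ and nonzero on $\mathscr C$, a set of positive capacity. So it does not lie in $H^1_0(\Om;\R^2)$. The $\Gamma$-$\liminf$ inequality thus fails for both $\I^0$ and $\Iw$.\qed

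\subsection{Proof of Theorem \ref{thC}}
We construct a periodic mechanism that dilates one inclusion and contracts the other, and then show that it violates \eqref{D}. The inclusions are relatives of the Vigdergauz structures and of the E-inclusions of Liu, James and Leo \cite{LJL}, with sources of opposite signs.

Let $\wp$ and $\zeta$ be the Weierstrass functions of the lattice $\Z+i\Z$. The function $P(z):=\zeta(z)-\pi\bar z$ is odd and periodic, and $\db P=\pi(\delta_0-1)$ on the torus. The periodic Beurling transform
\[
Bg:=\tfrac1\pi\,\partial(P*g)=-\tfrac1\pi\,{\rm p.v.}\,\wp*g
\]
is a contraction of $L^2(Y;\C)$. It satisfies $B1=0$, and $B\db\Psi=\partial\Psi$ for $\Psi\in H^1_\per$.

The periodic function $Q:=(\wp-P^2)/(2\pi)$ is even. Near $0$ it equals $\bar z/z$ plus a smooth function. So $Q\in W^{1,1}$ and $\db Q=P$. Set $J:=P-\partial Q$. This function is odd, and it is real on the real axis. Near $0$,
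\begin{equation}\label{J}
J(z)=\frac1z+\frac{\bar z}{z^2}+O(|z|)=2(\re z)\,\wp(z)+O(|z|).
\end{equation}
Fix $p\in(0,1/8)$ so small that the real numbers $J(2p)$ and $\gamma:=1-\wp(2p)/\pi$ are nonzero. We will take
\[
D:=p+rD_0,\qquad D':=-D,\qquad Z_2:=D\cup D',
\]
where $r$ is small and $D_0$ is close to the unit disc. Constants below do not depend on $r$. Set
\[
f:=1_D-1_{D'},\qquad W:=\tfrac1\pi P*f,\qquad w:=\bar W.
\]
Then $W\in H^1_\per$ is even, $\av W=0$ and $\db W=f$. By \eqref{K}, $w$ is a mechanism as soon as $\partial W=0$ in $D$.

\step{Step 1 -- The shape of the inclusions.} For $x\in D_0$ we have
\begin{equation}\label{W}
W(p+rx)=r\Big(\frac1\pi\int_{D_0}\frac{dA(x')}{x-x'}+R(x)\Big)+{\rm const},
\end{equation}
where $dA$ is the area element and, with $\zeta_0(z):=\zeta(z)-1/z$,
\[
R(x):=\frac r\pi\int_{D_0}\big\{\zeta_0(r(x-x'))-\zeta(2p+r(x+x'))+\zeta(2p)\big\}\,dA(x').
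\]
The integrand is holomorphic and $O(r)$ for $|x|,|x'|\le10$.

We work in the Banach algebra of Laurent series $\sum c_jt^j$ with norm $|\cdot|_*:=\sum2^{|j|}|c_j|$. Let $g=\sum_{j\ge1}g_jt^{-j}$ satisfy $|g|_*\le1/10$. Define $h(t):=t+g(t)$ for $|t|\ge1$, and $h(t):=t+\sum g_j\bar t^{\,j}$ for $|t|\le1$. The map $h-{\rm id}$ has Lipschitz constant at most $\sum j|g_j|\le|g|_*$. So $h$ is a bi-Lipschitz homeomorphism of $\C$, conformal outside the unit disc. The image $D_0$ of that disc has an analytic boundary.

Write $R_g$ for the corresponding function $R$. The change of variables $x'=h(t)$ gives
\[
|R_g|\le Cr^2,\qquad|R_g-R_{\tilde g}|\le Cr^2|g-\tilde g|_*\qquad\mbox{on }\{|x|\le10\}.
\]
Since $|t+g|_*\le3$, the series $R_g(t+g(t))=\sum_{j\in\Z}c_j(g)t^j$ belongs to the algebra. Its norm and its Lipschitz constant in $g$ are $O(r^2)$. For small $r$, the map
\[
g\mapsto\sum_{j\ge1}\overline{c_j(g)}\,t^{-j}
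\]
is therefore a contraction of the ball $|g|_*\le1/10$. We take for $g$ its fixed point, which satisfies $|g|_*\le Cr^2$.

On $|t|=1$, the Laurent series of $\bar h-R\circ h$ then contains no positive power of $t$. So on $\partial D_0$ the function $\bar x-R(x)$ is the trace of a bounded holomorphic function on the exterior of $D_0$. Its Cauchy integral is thus constant in $D_0$, and the Cauchy--Pompeiu formula gives
\[
\bar x-R(x)={\rm const}+\frac1\pi\int_{D_0}\frac{dA(x')}{x-x'}\qquad(x\in D_0).
\]
By \eqref{W}, $W=\bar z+{\rm const}$ in $D$. So $w$ is a nonconstant periodic mechanism, and $\Lambda_\per(\LL)=0$. By Lemma \ref{mech} and \eqref{AL}, $\N=\R^2\oplus\R w$ and $\LL^0$ is strictly strongly elliptic.

Set $\alpha:=|D|$, so that $\alpha\sim\pi r^2$. We have $Bf=\partial W=0$ in $Z_2$. On each inclusion, the transform of the other one is a regular integral. Since $\wp$ is even,
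\begin{equation}\label{B1}
B1_D=B1_{D'}=-\frac\alpha\pi\big(\wp(2p)+O(r)\big)\quad\mbox{a.e. in }Z_2.
\end{equation}

We now rewrite \eqref{AK} for $\xi=e_1$. Let $v\in\N$, $F:=v\otimes e_1+\nabla\psi$, $\Psi:=2\bar\psi$ and $\Phi^\pm:=\overline{F^\pm}$. Then $\Phi^+=\bar v+\db\Psi$ and $\Phi^-=\bar v+\partial\Psi$. As $\psi$ varies, $\Phi^+$ runs through all $L^2$ functions of mean $\av{\bar v}$, and
\begin{equation}\label{Phi}
\Phi^-=\bar v-B\bar v+B\Phi^+.
\end{equation}

\step{Step 2 -- A lower bound for $v=e_1$.} Let $E:=\int_Y\KK F\cdot F$. Here $F$ is locally a gradient. Korn's inequality, applied after a rotation by $\pi/2$, gives $s\in\R$ with $\|F-\frac s2I\|_{L^2(D)}\le C\sqrt E$. The constant is uniform in $r$, since the inequality is scale invariant and $\|\nabla h-I\|_\infty=O(r^2)$. The same holds on $D'$ with some $s'\in\R$. Using \eqref{K} in $Z_1$, we get
\[
\|\Phi^+-s1_D-s'1_{D'}\|\le C\sqrt E.
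\]
Taking means gives $(s+s')\alpha=1+O(\sqrt E)$. Now $\Phi^-=1+B\Phi^+$, so \eqref{B1} yields
\[
\|\Phi^--1-\alpha^{-1}B1_D\|_{L^2(Z_2)}\le C\sqrt E.
\]
In $Z_2$ we have $1+\alpha^{-1}B1_D=\gamma+O(r)$. On the other hand, $\|\Phi^-\|_{L^2(Z_2)}\le C\sqrt E$ by \eqref{K}. Since $\gamma\ne0$, we conclude that for small $r$
\begin{equation}\label{big}
(A(e_1)e_1,e_1)\ge cr^2.
\end{equation}

\step{Step 3 -- An upper bound for $v=e_1+tw$.} Since $W=\frac1\pi\db(Q*f)$, we have $W-BW=\frac1\pi J*f$. Let $z_0$ be the centroid of $D$, and set
\[
\ell:=2\re(z-z_0)\,1_D,\qquad\ell':=2\re(z+z_0)\,1_{D'}.
\]
Both functions are real and have mean zero. Write $\re(z-z')=\re(z-z_0)-\re(z'-z_0)$. Then \eqref{J} and \eqref{B1} give
\[
\tfrac1\pi J*1_D-B\ell=-2\re(z-z_0)\,B1_D+O(r\alpha)=O(r\alpha)\quad\mbox{in }D.
\]
In $D$ we also have $\frac1\pi J*1_{D'}=\frac\alpha\pi J(2p)+O(r\alpha)$ and $B\ell'=O(r\alpha)$, these being regular integrals. The same computation applies in $D'$, with the roles exchanged and $-2p$ in place of $2p$. Since $J$ is odd, the outcome is the same in both inclusions:
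\begin{equation}\label{same}
W-BW-B(\ell-\ell')=-\frac\alpha\pi\big(J(2p)+O(r)\big)\quad\mbox{a.e. in }Z_2.
\end{equation}
Choose
\[
t:=\frac{\pi\gamma}{\alpha J(2p)}\in\R,\qquad\Phi^+:=\alpha^{-1}1_D-t(\ell-\ell').
\]
This $\Phi^+$ has mean $1$, is real, and vanishes in $Z_1$. So it contributes nothing to \eqref{K}. By \eqref{Phi}, \eqref{B1} and \eqref{same}, $\Phi^-=\gamma-\gamma+O(r)=O(r)$ in $Z_2$. Therefore
\begin{equation}\label{small}
\big(A(e_1)(e_1+tw),e_1+tw\big)\le Cr^4.
\end{equation}
If \eqref{D} held, we would have $(A(e_1)e_1,w)=0$, and the left-hand side of \eqref{small} would be at least that of \eqref{big}. So \eqref{D} fails for small $r$.

\step{Step 4 -- Nonlocality.} Normalize $w$ so that $\|w\|=1$. Consider the quadratic polynomials
\[
\beta(\xi):=\av{A(\xi)w}\in\R^2,\qquad\varrho(\xi):=(A(\xi)w,w).
\]
We know that $\beta\not\equiv0$ and that $\varrho$ is positive definite. For $u\in C_c^\infty(\Om;\R^2)$, the minimizer that defines $\Iw(u)$ has the form $u+\phi_uw$, where
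\[
(1+\varrho(-i\nabla))\,\phi_u=-\beta(-i\nabla)\cdot u\quad\mbox{in }\mathscr D'(\Om).
\]
The bilinear form of $\Iw-\I^0$ on test functions is $\int\phi_u\,\beta(-i\nabla)\cdot u'\,dx$.

Suppose that this form vanishes whenever $u$ and $u'$ have disjoint supports. Then the distribution $\Theta:=\beta(-i\nabla)\phi_u$ on $\Om$ is supported in the support of $u$. Extend it by zero. Its Fourier transform is entire, and
\[
(1+\varrho)\,\hat\Theta=-\beta\,(\beta\cdot\hat u)\quad\mbox{on }\C^2.
\]
Since $u$ is arbitrary, $\beta$ vanishes wherever $\varrho=-1$. In particular it vanishes at $i\xi/\sqrt{\varrho(\xi)}$ for every real $\xi\ne0$. By homogeneity $\beta\equiv0$, a contradiction.\qed

\section{Elasto-dynamics}\label{sec4}

Let $\A^\e$ be the nonnegative self-adjoint operator on $L^2(\Om;\R^m)$ associated with the lower semicontinuous envelope of $\E^\e$. For the mixtures \eqref{geom}, \eqref{moduli}, that envelope is $\E^\e$ itself by \eqref{garding}, and $\A^\e=-{\rm div}(\LL(x/\e)\nabla\,\cdot\,)$ with Dirichlet conditions. Let $\A^0$ be the operator associated with $\E^0$ on $\XX(\Om)$.

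\begin{corollary}\label{cor}
Assume either the hypotheses of Theorem \ref{thA} together with \eqref{D}, or those of Theorem \ref{thB} together with its assertion {\rm(ii)}. Let $f,g\in L^2(\Om;\R^m)$. Then $(1+\A^\e)^{-1}f\to(1+\A^0)^{-1}f$ strongly in $L^2$. Moreover, the solution of
\[
\partial_t^2u^\e+\A^\e u^\e=0,\qquad u^\e(0)=f,\quad\partial_tu^\e(0)=g,
\]
converges strongly in $L^2$, at every time, to the solution of the same problem for $\A^0$.
\end{corollary}

\begin{proof}
The forms $\E^\e$ satisfy the lower bound along weakly convergent sequences, and they have strongly convergent recovery sequences. This is Mosco convergence, which is equivalent to strong convergence of the resolvents \cite[Theorem 2.4.1]{Mo}. Strong resolvent convergence implies $\phi(\A^\e)\to\phi(\A^0)$ strongly for every bounded continuous $\phi$ \cite[Theorem VIII.20]{RS}. Apply this to $\phi(\lambda)=\cos(t\sqrt\lambda)$ and $\phi(\lambda)=\sin(t\sqrt\lambda)/\sqrt\lambda$ on $[0,\infty)$.
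\end{proof}

The corresponding convergences in \cite{BF19} are weak. For the mixture of Theorem \ref{thC}, even weak convergence of the resolvents to $(1+\A^0)^{-1}$ fails on every domain with continuous boundary. Indeed $\Iw$ and $\I^0$ are distinct, convex and lower semicontinuous, so their Legendre transforms differ. Hence $\int_\Om f\cdot(1+\A^\e)^{-1}f$ does not tend to $\int_\Om f\cdot(1+\A^0)^{-1}f$ for some load $f$.

We end with dimension three. Briane and Pallares-Mart\'in \cite{BP} cast Guti\'errez' rank-two laminate as a periodic tensor that depends on one variable, the first lamination being already homogenized. That tensor is strictly strongly elliptic and satisfies \eqref{nonneg}, while its homogenized tensor is not strictly strongly elliptic. The positivity of $\Lambda_\per$ is not established in \cite{BP}, and it is not needed here: the laminate case of Theorem \ref{thA}(iii) applies. So the cell formula gives the weak $L^2$ $\Gamma$-limit for all targets, and Corollary \ref{cor} holds. In this formulation, that provides the three-dimensional extension asked for at the end of \cite{BF19}. We have not treated the simultaneous limit in the two lamination scales.

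\end{document}
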